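\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\ca}{$C^*$-algebra}
\newcommand{\Cpct}{\mathcal{K}}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\QT}{QT}
\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\LL}{L}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{rmk}[lma]{Remark}

\title{Density of ranks by tracial interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Thiel's theorem that ranks of operators over a unital, simple, nonelementary \ca{} uniformly approximate every strictly positive, continuous, affine function on the tracial states.
One separation argument replaces both the Cuntz--Pedersen realization theorem and the transfer of trace values to a small hereditary subalgebra.

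We also prove the extension to \ca{s} with the Global Glimm Property directly, without passing through abstract Cuntz semigroups.
\end{abstract}

\maketitle

%==========================================================================
\section{Introduction}

A trace $\tau$ on a \ca{} $A$ assigns two numbers to a positive matrix $a$ over~$A$: its value $\tau(a)$, computed with the unnormalized matrix trace, and its \emph{rank}
\[
d_\tau(a)=\lim_{n\to\infty}\tau(a^{1/n}).
\]
As functions of $\tau$, the values form a convex cone.
Ranks can be added, but there is no evident way to divide them.
Thiel recently showed that they are nevertheless dense \cite[Theorem~2.3]{Thi26}.
The purpose of this note is to simplify the proof.

\begin{thmIntro}[Thiel; see Theorem~\ref{prp:Simple}]
\label{intro:simple}
Let $A$ be a unital, simple, nonelementary \ca{} with nonempty tracial state space $T_1(A)$.
For every continuous, affine function $f\colon T_1(A)\to(0,\infty)$ and every $\varepsilon>0$, there are $m\geq1$ and $e\in M_m(A)_+$ with
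\[
\sup_{\tau\in T_1(A)}\bigl|f(\tau)-d_\tau(e)\bigr|\leq\varepsilon.
\]
\end{thmIntro}

Earlier results on ranks required an AH decomposition \cite[Section~5]{BPT08}, strict comparison together with further conditions \cite{DT10}, or stable rank one \cite{Thi20}.
Theorem~\ref{intro:simple} implies that strict comparison by traces forces pureness, which is one of the steps in the solution of the Toms--Winter conjecture in \cite{EHSSTW26}.

The proof in \cite{Thi26} has four steps.
First, $f$ is realized by the values of a positive element.
This uses \cite[Corollary~3.10]{BPT08}, which rests on the comparison theory of Cuntz and Pedersen \cite[Theorem~5.2, Corollary~6.4]{CP79}.
Second, Glimm's lemma embeds a cone over a matrix algebra, up to a quotient, and so provides a full element $b$ of small rank.
Third, a decomposition $1=\sum_j y_j^*by_j$ transfers the realizing element into $\overline{bAb}$.
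Fourth, its spectrum is rounded to integers.
Transfer followed by rounding is also the method of the manuscript \cite[Sections~3--4]{OAI26}, where the small element is found by elementary means.

We show that neither realization nor transfer is needed.
Both are replaced by an interpolation property, valid in every unital \ca{} (Lemma~\ref{prp:Interpolation}):
\begin{quote}
If $0\leq f(\tau)\leq\tau(b)$ for all tracial states $\tau$, then $f$ is a uniform limit of functions $\tau\mapsto\tau(c)$ with $0\leq c\leq b$.
\end{quote}
The case $b=1$ is a weak form of the first step above.
The point is that its proof by separation works unchanged for every $b$.
We apply it to an element $b$ with small rank and large trace.
Every $c$ below $b$ has small rank as well, so it can be rounded at once.
Beyond the basic properties of $d_\tau$, the whole argument uses only textbook material: Hahn--Banach separation, Riesz representation, barycenters, and the Jordan decomposition of functionals.

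\medskip

Thiel extends Theorem~\ref{intro:simple} to \ca{s} with the Global Glimm Property by developing criteria for density of ranks in abstract $\Cu$-semigroups and then verifying a smoothing condition \cite[Sections~3--4]{Thi26}.
Here a single estimate takes the place of this development.
It involves neither cutdowns nor the way-below relation.

\begin{thmIntro}[see Theorem~\ref{prp:Scaling}]
\label{intro:glimm}
Let $A$ be a \ca{} with the Global Glimm Property, or just its tracial version.
Given $a\in(A\otimes\Cpct)_+$ and real numbers $0<r<s$, there is $e\in(A\otimes\Cpct)_+$ such that
\[
r\,d_\tau(a)\leq d_\tau(e)\leq s\,d_\tau(a)
\]
for all lower semicontinuous traces $\tau$ on $A$.
\end{thmIntro}

The general density, divisibility and pureness theorems of \cite{Thi26} follow by choosing $r$ and $s$; see Corollary~\ref{prp:Consequences}.

\subsection*{Attribution}
The idea of rounding an element of small rank is due to \cite{Thi26,OAI26}, and we keep it; related spectral discretizations occur in \cite{BPT08,DT10}.
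Lemma~\ref{prp:Small} is a standard argument, also used in \cite[Section~3]{OAI26}.
The duality method behind Lemma~\ref{prp:Interpolation} goes back to \cite[Section~2]{CP79}.
Its main estimate is close to the fact that the Jordan decomposition of a tracial functional restricts to hereditary subalgebras \cite[Lemma~3.4]{GM26}.
The contribution of Section~\ref{sec:simple} is to carry out the separation directly below a small element.
Section~\ref{sec:glimm} does use the transfer identity of \cite{Thi26,OAI26}, and it sums a series of errors as \cite{OAI26} does for simple algebras.
The saving there lies in bypassing the semigroup theory.

%==========================================================================
\section{Interpolation and ranks in simple unital \ca{s}}
\label{sec:simple}

In this section we prove the interpolation property and deduce Theorem~\ref{intro:simple}.

We write $\T(A)$ for the cone of lower semicontinuous traces $A_+\to[0,\infty]$.
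They are extended, without normalization, to matrices over $A$ and to the stabilization $A\otimes\Cpct$.
The rank $d_\tau$ is lower semicontinuous and additive on orthogonal sums.
It is also monotone for Cuntz subequivalence~$\precsim$.
In particular, for positive elements $b,c$, any element $v$, and any $\lambda>0$, we have
\[
d_\tau(\lambda b)=d_\tau(b)=d_\tau(b^2),\qquad
d_\tau(vbv^*)\leq d_\tau(b),\qquad
d_\tau(c)\leq d_\tau(b)\ \text{ if }c\leq b.
\]

Let $A$ be unital.
Then $T_1(A)$ is a weak* compact, convex subset of the hyperplane $\{\varphi:\varphi(1)=1\}$.
Hence an affine function $f$ on $T_1(A)$ extends uniquely to a linear function on the real span of $T_1(A)$, which we also call $f$.

Every bounded, self-adjoint functional $\varphi$ on $A$ has a unique \emph{Jordan decomposition} $\varphi=\varphi_+-\varphi_-$ into positive functionals with $\|\varphi\|=\varphi_+(1)+\varphi_-(1)$; see \cite[Theorem~3.2.5]{Ped79}.
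If $\varphi$ is tracial, then uniqueness makes $\varphi_+$ and $\varphi_-$ invariant under unitary conjugation, so they are tracial too.

\begin{lma}
\label{prp:Interpolation}
Let $A$ be a unital \ca{} with $T_1(A)\neq\emptyset$, and let $b\in A_+$.
Let $f$ be a continuous, affine function on $T_1(A)$ with $0\leq f(\tau)\leq\tau(b)$ for all $\tau$.
Then $f$ is a uniform limit of functions $\tau\mapsto\tau(c)$ with $c\in A$ and $0\leq c\leq b$.
\end{lma}

\begin{proof}
These functions form a convex subset of $C(T_1(A),\mathbb{R})$.
If $f$ is not in its closure, then a signed Radon measure on $T_1(A)$ strictly separates $f$ from it.
Write this measure as $s\nu_1-t\nu_2$ with probability measures $\nu_i$, let $\tau_i\in T_1(A)$ be the barycenter of $\nu_i$, and set $\varphi:=s\tau_1-t\tau_2$.
The separation then reads
\begin{equation}
\label{eq:separation}
\inf_{0\leq c\leq b}\bigl(f(\varphi)-\varphi(c)\bigr)>0.
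\end{equation}

Since $\varphi_+$ and $\varphi_-$ are nonnegative multiples of tracial states, the hypothesis gives
\[
f(\varphi)=f(\varphi_+)-f(\varphi_-)\leq\varphi_+(b).
\]
For a self-adjoint contraction $h\in A$, set $c:=\frac12 b^{1/2}(1+h)b^{1/2}$, so that $0\leq c\leq b$.
By traciality, $\varphi_\pm(b^{1/2}yb^{1/2})\leq\|b\|\varphi_\pm(y)$ for $y\in A_+$.
Therefore
\begin{align*}
f(\varphi)-\varphi(c)
&\leq\varphi_+(b-c)+\varphi_-(c)\\
&\leq\tfrac12\|b\|\bigl(\varphi_+(1-h)+\varphi_-(1+h)\bigr)
=\tfrac12\|b\|\bigl(\|\varphi\|-\varphi(h)\bigr).
\end{align*}
As $\varphi$ is self-adjoint, $\varphi(h)$ comes arbitrarily close to $\|\varphi\|$.
This contradicts~\eqref{eq:separation}.
\end{proof}

The next lemma provides the element below which we interpolate.

\begin{lma}
\label{prp:Small}
Let $A$ be a unital, simple, nonelementary \ca{}, and let $n\geq1$.
Then some nonzero $b\in A_+$ satisfies $d_\tau(b)\leq\frac1n$ for all $\tau\in T_1(A)$.
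\end{lma}

\begin{proof}
The algebra $A$ is infinite-dimensional, and hence so is a maximal abelian $*$-subalgebra.
Thus there are nonzero, pairwise orthogonal $h_1,\ldots,h_n\in A_+$.
By simplicity, $yAz\neq\{0\}$ whenever $y,z\neq0$.
We can therefore choose $y_1,\ldots,y_{n-1}\in A$ successively so that
\[
x:=h_1y_1h_2\cdots y_{n-1}h_n\neq0.
\]
Set $b:=xx^*$.
For each $i$ we can write $x=vh_iw$, so $b\leq\|w\|^2vh_i^2v^*$ and $d_\tau(b)\leq d_\tau(h_i)$.
Summing over $i$ gives $n\,d_\tau(b)\leq d_\tau(h_1+\dots+h_n)\leq1$.
\end{proof}

We use the rounding of \cite[Lemma~2.2]{Thi26} and \cite[Section~4]{OAI26}, but upwards.

\begin{lma}
\label{prp:Rounding}
Let $c$ be a positive element of a \ca{} $A$, let $m>\|c\|$ be an integer, and set $e:=\bigoplus_{j=0}^{m-1}(c-j)_+\in M_m(A)_+$.
Then, for all $\tau\in\T(A)$,
\[
\tau(c)\leq d_\tau(e)\leq\tau(c)+d_\tau(c).
\]
\end{lma}

\begin{proof}
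If $d_\tau(c)=\infty$, then $d_\tau(e)=\infty$ because $c$ is a summand of $e$, and we are done.
Otherwise $\tau$ is bounded on $C^*(c)$, where it is given by a finite measure $\mu$ on $(0,m]$.
Then
\[
d_\tau(e)=\sum_{j=0}^{m-1}\mu\bigl((j,m]\bigr)=\int\lceil t\rceil\,d\mu(t),
\]
and it remains to integrate $t\leq\lceil t\rceil\leq t+1$.
\end{proof}

\begin{thm}
\label{prp:Simple}
Let $A$ be a unital, simple, nonelementary \ca{} with $T_1(A)\neq\emptyset$.
For every continuous, affine $f\colon T_1(A)\to[0,\infty)$ and every $\varepsilon>0$, there are $m\geq1$ and $e\in M_m(A)_+$ with $|f(\tau)-d_\tau(e)|\leq\varepsilon$ for all $\tau\in T_1(A)$.
\end{thm}

\begin{proof}
Throughout, $\tau$ ranges over $T_1(A)$.
Lemma~\ref{prp:Small} gives a nonzero $b\in A_+$ with $d_\tau(b)\leq\varepsilon/2$.
Tracial states on $A$ are faithful and $T_1(A)$ is compact, so $\min_\tau\tau(b)>0$.
After multiplying $b$ by a large scalar, which does not change its rank, we have $f(\tau)\leq\tau(b)$.

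Lemma~\ref{prp:Interpolation} gives $c$ with $0\leq c\leq b$ and $|f(\tau)-\tau(c)|\leq\varepsilon/2$.
The element $e$ obtained from $c$ in Lemma~\ref{prp:Rounding} is as required, since
\[
0\leq d_\tau(e)-\tau(c)\leq d_\tau(c)\leq d_\tau(b)\leq\varepsilon/2.\qedhere
\]
\end{proof}

\begin{rmk}
The argument needs only that $\tau(b)>0$ for all tracial states, not that $b$ is full.
Thus a unital \ca{} with $T_1(A)\neq\emptyset$ satisfies the conclusion of Theorem~\ref{prp:Simple} if and only if, for every $\varepsilon>0$, there are $k\geq1$ and $b\in M_k(A)_+$ with $0<d_\tau(b)\leq\varepsilon$ for all $\tau\in T_1(A)$.
For sufficiency, run the proof in $M_k(A)$.
For necessity, approximate the constant $2\varepsilon/3$ within $\varepsilon/3$.
\end{rmk}

%==========================================================================
\section{Ranks and pureness under the Global Glimm Property}
\label{sec:glimm}

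We now prove Theorem~\ref{intro:glimm} and derive its consequences.
Of the results above, the proof uses only Lemma~\ref{prp:Rounding}.

For $b\in(A\otimes\Cpct)_+$, let $J(b)$ be the closed ideal of $A\otimes\Cpct$ that it generates.
Following \cite[Theorem~4.2]{Thi26}, we say that $A$ has the \emph{tracial Global Glimm Property} if for all $a\in(A\otimes\Cpct)_+$ and $\varepsilon>0$ there is $b\in(A\otimes\Cpct)_+$ with
\begin{equation}
\label{eq:glimm}
(a-\varepsilon)_+\in J(b)
\qquad\text{and}\qquad
2d_\tau(b)\leq d_\tau(a)\ \text{ for all }\tau\in\T(A).
\end{equation}
By \cite[Theorem~3.6]{TV23}, the \emph{Global Glimm Property} is equivalent to the same condition with the rank inequality strengthened to $b\oplus b\precsim a$.

\begin{lma}
\label{prp:Iterate}
If $A$ has the tracial Global Glimm Property, then the factor $2$ in~\eqref{eq:glimm} can be replaced by $2^n$, for any $n\geq1$.
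\end{lma}

\begin{proof}
By induction, choose $b'$ for $a$, $\varepsilon/2$ and the factor $2^n$.
The ideals $J((b'-\delta)_+)$, for $\delta>0$, have dense union in $J(b')$.
Modulo one of them, $(a-\varepsilon/2)_+$ therefore has norm less than $\varepsilon/2$.
For this $\delta$ we get $(a-\varepsilon)_+\in J((b'-\delta)_+)$.
Applying~\eqref{eq:glimm} to $b'$ and $\delta$ gives an element that works for $a$, $\varepsilon$ and $2^{n+1}$.
\end{proof}

We need one standard fact about the Pedersen ideal \cite[Corollary~II.5.2.11]{Bla06}:
if $z\in J(b)_+$ and $g\colon[0,\infty)\to[0,\infty)$ is continuous and vanishes near zero, then $g(z)$ is a finite sum $\sum_i y_i^*by_i$ with $y_i\in A\otimes\Cpct$.

\begin{thm}
\label{prp:Scaling}
Let $A$ be a \ca{} with the tracial Global Glimm Property, let $a\in(A\otimes\Cpct)_+$, and let $0<r<s$.
Then there is $e\in(A\otimes\Cpct)_+$ with
\[
r\,d_\tau(a)\leq d_\tau(e)\leq s\,d_\tau(a)
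\qquad\text{for all }\tau\in\T(A).
\]
\end{thm}

\begin{proof}
Throughout, $\tau$ ranges over $\T(A)$.
Choose continuous functions $g_1,g_2,\ldots\geq0$ on $[0,\infty)$, each vanishing near zero, with $\sum_ng_n=r$ on $(0,\infty)$.
The partial sums of $r^{-1}\sum_ng_n(a)$ form an increasing approximate unit of $C^*(a)$, so lower semicontinuity gives
\[
\sum_n\tau(g_n(a))=r\,d_\tau(a).
\]

Fix $n$, and choose $\varepsilon>0$ such that $g_n$ vanishes on $[0,2\varepsilon]$.
Lemma~\ref{prp:Iterate} gives $b$ with $(a-\varepsilon)_+\in J(b)$ and $d_\tau(b)\leq2^{-n}(s-r)d_\tau(a)$.
By the fact above, applied to $z=(a-\varepsilon)_+$, we can write $g_n(a)=\sum_iy_i^*by_i$.
The element $c:=\sum_ib^{1/2}y_iy_i^*b^{1/2}$ satisfies $\tau(c)=\tau(g_n(a))$ and is dominated by a multiple of $b$.
Lemma~\ref{prp:Rounding} turns it into a positive matrix $e_n$ over $A\otimes\Cpct$ with
\begin{equation}
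\label{eq:pieces}
\tau(g_n(a))\leq d_\tau(e_n)\leq\tau(g_n(a))+2^{-n}(s-r)\,d_\tau(a).
\end{equation}

Up to Cuntz equivalence, we may take the $e_n$ to be pairwise orthogonal elements of $A\otimes\Cpct$ with $\|e_n\|\leq2^{-n}$.
Then $e:=\sum_ne_n$ has rank $\sum_nd_\tau(e_n)$, and summing~\eqref{eq:pieces} over $n$ finishes the proof.
\end{proof}

We recall the terms used in the consequences.
Let $\QT(A)$ be the cone of lower semicontinuous $2$-quasitraces.
The cone $\LL(\QT(A))$ consists of the pointwise suprema of increasing sequences of functions $\tau\mapsto q\,d_\tau(a)$ on $\QT(A)$, with $q>0$ rational and $a\in(A\otimes\Cpct)_+$; see \cite[Section~3]{Rob13}.
In this cone, $f'\ll f$ means that every increasing sequence with supremum at least $f$ has a term that dominates $f'$.

The algebra $A$ has \emph{strict comparison by traces} if, for $a,b\in(A\otimes\Cpct)_+$ and $\gamma\in(0,1)$, the inequalities $d_\tau(a)\leq\gamma d_\tau(b)$ for all $\tau\in\T(A)$ imply $a\precsim b$.
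It is \emph{pure} if its Cuntz semigroup $\Cu(A)$ has the following two properties for all $k\geq1$.
First, $(k+1)x\leq ky$ implies $x\leq y$.
Second, for $x'\ll x$ there is $y$ with $ky\leq x$ and $x'\leq(k+1)y$.

The next result recovers \cite[Corollary~4.3, Theorem~4.4]{Thi26} and the main implication of \cite[Theorem~4.2]{Thi26}.

\begin{cor}
\label{prp:Consequences}
Let $A$ be a \ca{} with the tracial Global Glimm Property.
\begin{enumerate}
\item
If $f'\ll f$ in $\LL(\QT(A))$, then some $e\in(A\otimes\Cpct)_+$ satisfies $f'(\tau)\leq d_\tau(e)\leq f(\tau)$ for all $\tau\in\T(A)$.
\item
If $a\in(A\otimes\Cpct)_+$ and $k\geq1$, then some $e\in(A\otimes\Cpct)_+$ satisfies $k\,d_\tau(e)\leq d_\tau(a)\leq(k+1)d_\tau(e)$ for all $\tau\in\T(A)$.
\item
If $A$ has strict comparison by traces, then $A$ is pure.
\end{enumerate}
\end{cor}

\begin{proof}
(1)
Write $f$ as the supremum of an increasing sequence of functions $f_n(\tau)=q_nd_\tau(a_n)$.
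The functions $\frac{n}{n+1}f_n$ also increase to $f$, so $f'\leq\frac{n}{n+1}f_n$ for some $n\geq1$.
Apply Theorem~\ref{prp:Scaling} to $a_n$ with $r=\frac{n}{n+1}q_n$ and $s=q_n$.

(2)
Apply Theorem~\ref{prp:Scaling} with $\frac1{k+1}<r<s<\frac1k$.

(3)
With this choice of $r$ and $s$, both inequalities in~(2) remain true when their right-hand sides are multiplied by $\gamma:=\max\{ks,\frac{1}{(k+1)r}\}<1$.
Strict comparison by traces gives $k[e]\leq[a]\leq(k+1)[e]$ in $\Cu(A)$.
Applied with $\gamma=\frac{k}{k+1}$, it also shows that $(k+1)x\leq ky$ implies $x\leq y$.
\end{proof}

\begin{rmk}
Corollary~\ref{prp:Consequences} covers every simple, nonelementary \ca{}~$A$, unital or not.
Indeed, the hereditary subalgebra generated by a nonzero $a\in(A\otimes\Cpct)_+$ is not one-dimensional, so it contains nonzero, orthogonal, positive elements $h_1,h_2$.
As in Lemma~\ref{prp:Small}, choose $x=h_1yh_2\neq0$.
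Then $b=xx^*$ is full and satisfies~\eqref{eq:glimm}.
In particular, we recover \cite[Corollary~2.5]{Thi26}.
\end{rmk}

%==========================================================================
\end{document}
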